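\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textsc{Definition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\numberwithin{equation}{section}

\newcommand{\An}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ed}{\mathcal{E}^{\dag}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Se}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
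\newcommand{\N}{\mathrm{N}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Irr}{\mathrm{Irr}_{\mathrm{Formal}}}

\begin{document}

\title[Arithmetic, differential and formal Swan conductors]{Arithmetic, differential and formal Swan conductors of representations with finite local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a $p$-adic representation, of any rank and with finite local monodromy, of the Galois group of $k(\!(t)\!)$, where $k$ need not be perfect. We prove that, after tensoring $\V$ with a tamely ramified representation, its differential module extends to the whole open unit disc with a single meromorphic singularity, in such a way that its radii of convergence at every $\rho\in\,]0,1[$ are the numbers $\rho^{b}$, with $b$ an Abbes--Saito break of $\V$. The arithmetic and differential Swan conductors are then equal to a formal irregularity. For every non perfect $k$ we show that the tame factor is necessary: already in rank $p$, its rank may have to be divisible by an arbitrarily large power of $p$.
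\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $\E=k(\!(t)\!)$, where $k$ has characteristic $p$ and a finite $p$-basis, and let $\V$ be a $p$-adic representation of $\G_\E$ with finite local monodromy. The logarithmic filtration of A.~Abbes and T.~Saito \cite{AS1} attaches to $\V$ its breaks $b_1,\dots,b_n$, whose sum is the \emph{arithmetic Swan conductor} $\sw(\V)$. The slopes at $\rho=1^-$ of the radii of convergence of the differential module $\D^\dag(\V)$ add up to the \emph{differential Swan conductor} $\sw^\nabla(\V)$ of K.~Kedlaya \cite{Ked}. For perfect $k$ the two conductors agree by work of S.~Matsuda, N.~Tsuzuki and R.~Crew \cite{Ma,Ts,Cr}. For general $k$ their equality was proved in rank one by B.~Chiarellotto and A.~Pulita \cite[Theorem 7.1]{CP}, and in every rank by L.~Xiao \cite{X1}.

Xiao's theorem describes the radii for $\rho$ close to $1$. In rank one more is known \cite[Lemma 7.6]{CP}. The differential module extends to the open unit disc with one meromorphic singularity, at $0$, and its radius is $\rho^{\sw(\V)}$ for \emph{all} $\rho\in\,]0,1[$. The two conductors are therefore equal to a third one, the \emph{formal irregularity} at $0$, which can be read on the coefficients of the equation. In higher rank the formal slopes of such an extension give, a priori, only upper bounds for the $p$-adic ones. In one variable we refer to F.~Baldassarri \cite{Ba}, to the algebraization theorem of G.~Christol and Z.~Mebkhout \cite{CM}, and to the inequalities of Y.~Gao \cite{Gao}. For perfect $k$, P.~Belvotagi \cite{Bel} has recently extended the module to an annulus depending only on $p$, the rank and the highest break.

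In this paper we prove the comparison on the whole range $0<\rho<1$, in every rank and for perfect or non perfect $k$. We may take $k$ separably closed, since this changes no conductor, and we allow finite extensions of the coefficients. Theorem \ref{main} states that \emph{there is a tamely ramified representation $\W$, of some rank $w\geq1$, such that the differential module of $\V\otimes\W$ extends to an integrable connection $\M$ on the open unit disc, meromorphic at $0$, whose radii at every $\rho\in\,]0,1[$ are $\rho^{b_1},\dots,\rho^{b_n}$ and whose formal slopes are $b_1,\dots,b_n$, each repeated $w$ times}. In particular
\[
\sw(\V)\;=\;\sw^\nabla(\V)\;=\;\tfrac1w\,\Irr(\M).
\]
If no break lies in $]0,1]$, one can take $\V\otimes\W=\V^{\oplus w}$.

One would like to have $w=1$, as in rank one. This holds in rank $<p$, but it is false in rank $p$ for every $p$ and every non perfect $k$. Theorem \ref{necessary} gives, for each $m\geq1$, a representation of rank $p$ for which $w$ must be divisible by $p^m$. We do not determine the least possible $w$, nor whether $\W$ can be taken trivial when some break lies in $]0,1]$.

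The proof uses Xiao's theorem and one explicit family of exponential integrals. From this family we obtain two kinds of modules. Those of the first kind realize any given character of the last ramification group of $\V$. Those of the second kind are tame near $\rho=1$, but on an inner annulus they absorb, under tensor product, the ramification which lies below that group. The module $\M$ is obtained by gluing along this annulus.

\subsection*{Plan of the article}
Section \ref{S1} fixes the notation and lists the results that we quote. Section \ref{S2} relates radii and formal slopes. In section \ref{S3} we compute the exponential integrals, and in sections \ref{S4} and \ref{S5} we construct the two kinds of modules. Both theorems are proved in section \ref{S6}.

\section{Generalities and notation}\label{S1}

\subsection{Settings}
The field $k$ is separably closed, with $p$-basis $\bar u_1,\dots,\bar u_r$, and $\E=k(\!(t)\!)$. As in \cite{CP}, $K$ is a finite extension of $\mathbb{Q}_p$, the field $L$ is obtained from a Cohen ring of $k$ by extending the scalars to $K$, and $u_i$ lifts $\bar u_i$. We replace $K$ by a finite extension whenever this is convenient. The Frobenius $\varphi$ fixes $K$ and raises $T$ and the $u_i$ to the power given by the cardinality of the residue field of $K$.

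We write $\An_L(I)$ for the ring of analytic functions on $|T|\in I$, and $\Rob_L$, $\Ed_L$ for the Robba ring and the bounded Robba ring. The completion of $L(T)$ for the Gauss norm $|\cdot|_\rho$ is $\FF_\rho$. We set
\[
\omega:=|p|^{1/(p-1)},\qquad \Lambda:=\OO_L[\![T]\!][T^{-1}],\qquad
\theta_0:=T\tfrac{d}{dT},\qquad \theta_i:=u_i\tfrac{d}{du_i}\quad(1\leq i\leq r).
\]
Connections are integrable and relative to $K$, and $\nabla_i$ denotes the action of $\theta_i$. A \emph{meromorphic module} is a finite free module with connection over $\An_L([0,1[)[T^{-1}]$. Vector bundles on open discs and annuli over $L$ are free \cite{La}, so such modules can be constructed by gluing.

\subsection{Radii}
For a module with connection $\M$ over $\An_L(I)$ and $\rho\in I$, put $\M_\rho:=\M\otimes\FF_\rho$ and
\[
T(\M,\rho):=\min\Bigl(\frac{\omega\rho^{-1}}{|\nabla_{d/dT}|_{\Sp}},\ \frac{\omega}{|\nabla_{d/du_1}|_{\Sp}},\ \dots,\ \frac{\omega}{|\nabla_{d/du_r}|_{\Sp}}\Bigr),
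\]
the spectral norms being taken on $\M_\rho$. The \emph{radii} of $\M$ at $\rho$ are the values of this expression on the Jordan--H\"older factors of $\M_\rho$, counted with their dimensions. The module is \emph{solvable} if $T(\M,\rho)\to1$ as $\rho\to1^-$. We use the following facts (cf. \cite[\S\S1--2]{Ked}, \cite[Chapters 6, 9, 10]{Kb}). They also hold if only $\theta_0$ is considered.

\begin{itemize}
\item[(R1)] $\log T(\M,\rho)$ is a concave function of $\log\rho$.
\item[(R2)] $T(\M^\vee,\rho)=T(\M,\rho)$ and $T(\M\otimes\N,\rho)\geq\min(T(\M,\rho),T(\N,\rho))$. If all the radii of $\M$ at $\rho$ equal some $R<T(\N,\rho)$, then so do all those of $\M\otimes\N$.
\item[(R3)] If $\sigma:=\omega\rho^{-b}>1$, then $T(\M,\rho)\geq\rho^b$ if and only if $|\nabla_i|_{\Sp}\leq\sigma$ for all $i$. The same holds with strict inequalities.
\item[(R4)] Let $[d]$ be the map $T\mapsto T^d$, with $p\nmid d$. Up to multiplicities, $[d]^*$ and $[d]_*$ preserve the radii at the corresponding points $\rho$ and $\rho^d$.
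\end{itemize}

\subsection{Representations}
A \emph{representation} means a representation of $\G_\E$ over $K$ with finite local monodromy. Its image is finite, because $k$ is separably closed. We put $\D(\V):=\D^\dag(\V)\otimes\Rob_L$, and we often view it as a module on some annulus $]\alpha,1[$. The functor $\D$ commutes with tensor products, duals, and restriction and induction along the tame extensions $\E(t^{1/d})/\E$.

Let $\G^b$ be the logarithmic filtration of $\G_\E$. We say that $\V$ is \emph{homogeneous of break $b>0$} if $\G^b$ acts on it by a non trivial character which is trivial on $\G^{b+}$. In that case the breaks of $\End(\V)$ are $<b$.

\begin{itemize}
\item[(A1)] If $\V$ has breaks $b_1,\dots,b_n$, then the radii of $\D(\V)$ are $\rho^{b_1},\dots,\rho^{b_n}$ for $\rho$ close to $1$ \cite{X1}.
\item[(A2)] The breaks are rational, and restriction to $\E(t^{1/d})$, $p\nmid d$, multiplies them by $d$ \cite{AS1}. For $b>0$ the group $\G^b/\G^{b+}$ is central in $\G^{0+}/\G^{b+}$, where $\G^{0+}$ is the wild inertia \cite[Theorem 1]{AS2}.
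\item[(A3)] Let $\E'/\E$ be finite Galois with highest break $b_0$, and write $\OO_{\E'}=\OO_\E[y_1,\dots,y_l]/(\bar f_1,\dots,\bar f_l)$. For an integer $a>b_0+1$, the points of $\mathrm{Spec}\,\E'$ over $\E^{\mathrm{sep}}$ correspond bijectively to the geometric connected components of the affinoid $\{|y_i|\leq1,\ |\bar f_i(y)|\leq|t|^a\}$. This is the definition of the non logarithmic filtration, whose highest break is at most $b_0+1$ \cite[\S3]{AS1}.
\item[(A4)] Every finite \'etale $\E$-algebra comes from a finite \'etale covering of $\mathrm{Spec}\,k[t,t^{-1}]$ which is tamely ramified at $t=\infty$ (Katz--Gabber, \cite[Theorem 1.4.1]{Katz}).
\end{itemize}

\subsection{$\pi$-exponentials}\label{piexp}
Let $\pi=\pi_0$ satisfy $\pi^{p-1}=-p$, and let $\pi_{j+1}^p+p\pi_{j+1}=\pi_j$. Thus $|\pi_j|=\omega^{1/p^j}$. Put
\[
\ell_m(X):=\sum_{j=0}^m\pi_{m-j}\,X^{p^j}/p^j .
\]
The following facts are due to Dwork for $m=0$; in general see \cite{Ma}, \cite{Pu} and \cite[\S\S6--7]{CP}. The connection $d+d\ell_m(X)$ on the affine line is the one attached to the Artin--Schreier--Witt character of the vector $(X,0,\dots,0)$. Its radius at $|X|=\rho^{-1}>1$ is $\rho^{p^m}$. Hence $\exp(\ell_m(X+h)-\ell_m(X))$ is an invertible analytic function of $h$ for $|h|<\max(1,|X|)^{1-p^m}$. Finally, if $q$ is a power of $p$, Dwork's series $\exp(\pi(X-X^q))$ is an invertible analytic function on a disc of radius $>1$.

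\section{Radius of convergence and formal slopes}\label{S2}

\subsection{Exact models}
The \emph{formal slopes} of a meromorphic module $\M$ are those of $(\M\otimes L(\!(T)\!),\nabla_0)$. Their sum is $\Irr(\M)$.

\begin{definition}
A \emph{model} of $\V$ is a meromorphic module $\M$ such that $\M\otimes\Rob_L\cong\D(\V)$. Let $b_1,\dots,b_n$ be the breaks of $\V$. The model is \emph{exact} if its formal slopes are $b_1,\dots,b_n$ and its radii at every $\rho\in\,]0,1[$ are $\rho^{b_1},\dots,\rho^{b_n}$.
\end{definition}

Direct sums, $[d]^*$ and $[d]_*$ preserve exact models. A tame representation has an exact model, which is a sum of modules $d+\nu\,dT/T$ with $\nu\in\mathbb{Z}_{(p)}$. Tensoring with this model preserves exactness.

\begin{lemma}\label{concave}
Let $\M$ be solvable over $\An_L(]\alpha,1[)$, and let $b\geq0$.
\begin{enumerate}
\item If $T(\M,\rho_0)\geq\rho_0^b$ (resp. $>$), then $T(\M,\rho)\geq\rho^b$ (resp. $>$) for all $\rho\in[\rho_0,1[$.
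\item Assume that $\alpha=0$ and that $T(\M,\rho)\geq C\rho^b$ for small $\rho$, with $C>0$. Then either $T(\M,\rho)=\rho^b$ for all $\rho\in\,]0,1[$, or $T(\M,\rho)>\rho^b$ for all $\rho\in\,]0,1[$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $x\mapsto-\log T(\M,e^{-x})-bx$ is convex and tends to $0$ at $0^+$. This gives (1). In (2) it is moreover bounded above at $+\infty$, so it is non increasing. If it vanishes at one point, it vanishes on an initial interval, and then everywhere by convexity.
\end{proof}

Let $\M$ be a meromorphic module. By the Turrittin--Levelt theorem \cite[Chapter 3]{vS}, there are a finite extension $L'/L$ and $e\geq1$ such that $\M\otimes L'(\!(T^{1/e})\!)$ has a basis made of bases of generalized eigenspaces of operators $\nabla_0-\theta_0(g)$, with $g\in T^{-1/e}L'[T^{-1/e}]$. We call the resulting family $g_1,\dots,g_n$ the \emph{exponential parts} of $\M$. It is Galois stable, and the orders of its poles are the formal slopes.

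\begin{lemma}\label{formal}
There is $C$ such that, for all small $\rho$ and all $i$,
\[
\max\bigl(C,\ |\nabla_i|_{\M_\rho,\Sp}\bigr)=\max\bigl(C,\ \max_j|\theta_i(g_j)|_\rho\bigr).
\]
Consequently, for $b\geq0$, a solvable meromorphic module has formal slopes $\leq b$ if and only if $T(\M,\rho)\geq\rho^b$ for all $\rho\in\,]0,1[$.
\end{lemma}
\begin{proof}
Let $\nu\in L'$. The commutator of $\nabla_i-\theta_i(g)$ with $\nabla_0-\theta_0(g)-\nu$ is a scalar in $L'$. So the first operator preserves the generalized kernel of the second. In the above basis the matrix of $\nabla_i$ is therefore $\mathrm{diag}(\theta_i(g_j))$ plus a matrix over $L'$.

Replace this basis by a close $T$-adic approximation taken in $\M\otimes L'[T^{\pm1/e}]$. The second matrix becomes a matrix of power series converging near $0$. On the completion of $L'(T^{1/e})$ at $\rho$ the norm of $\theta_i$ is bounded independently of $\rho$. Over this field $\nabla_i$ is thus the sum of a diagonal matrix and an operator of norm $\leq C$. The extension of scalars does not change spectral norms larger than $C$, and the formula follows.

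For small $\rho$ and $g_j\neq0$, the number $\max_i|\theta_i(g_j)|_\rho$ is a positive constant times $\rho^{-s_j}$, where $s_j$ is the order of the pole of $g_j$. The last assertion follows from (R3) and Lemma \ref{concave}.
\end{proof}

\begin{corollary}\label{exactcrit}
Let $\V$ be homogeneous of break $b$. A model $\M$ of $\V$ with $T(\M,\rho)\geq\rho^b$ for all $\rho$ is exact.
\end{corollary}
\begin{proof}
By (A1) and Lemma \ref{concave}, we have $T(\M,\rho)=\rho^b$ and $T(\End\,\M,\rho)>\rho^b$ for all $\rho$. By (R2), all the radii are then equal to $\rho^b$. For small $\rho$, Lemma \ref{formal} gives $\max_{i,j}|\theta_i(g_j)|_\rho=\omega\rho^{-b}$, while $|\theta_i(g_j-g_{j'})|_\rho<\omega\rho^{-b}$ for all $i,j,j'$. So every $g_j$ has a pole of order $b$.
\end{proof}

\subsection{Leading coefficients}\label{leading}
We need a simple case of the refined radii of \cite{X2}, which we treat directly. Let $b\in\mathbb{Z}[1/p]$, $b>0$. Fix $\rho_0$ such that no positive power of $\rho_0$ lies in $|L^\times|$, and such that
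\[
\omega^p<\rho_0^b<\omega .
\]
Put $\sigma:=\omega\rho_0^{-b}>1$. For a normed space $\N$ we write $\gr\,\N:=\bigoplus_{s>0}\N_{\leq s}/\N_{<s}$. Then $\gr\,\FF_{\rho_0}=(\gr\,L)[T^{\pm1}]$. Its part of degree $\sigma^j$ is $k\,\pi^jT^{-bj}$ if $bj\in\mathbb{Z}$, and is zero otherwise.

Let $\N$ be a module with connection over $\FF_{\rho_0}$. Suppose that it is given a norm, admitting an orthogonal basis, for which $\|\nabla_i\|\leq\sigma$. Such a norm exists as soon as $|\nabla_i|_{\Sp}\leq\sigma$: take a cyclic vector $v$ for $\nabla_i$, give $\nabla_i^jv$ the norm $\sigma^j$, and apply \cite[Th\'eor\`eme 1.5]{CD}. Since $\|\theta_i\|\leq1<\sigma$, the operator $\nabla_i$ induces a \emph{linear} map of degree $\sigma$ on $\gr\,\N$. Its eigenvalues have the form $\gamma\,\pi T^{-b}$ with $\gamma\in k^{\mathrm{alg}}$.

We call these $\gamma$ the \emph{leading coefficients} of $\nabla_i$. They add in tensor products and change sign in duals. They are all zero if and only if the graded map is nilpotent, that is, if and only if $|\nabla_i|_{\Sp}<\sigma$.

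\begin{lemma}\label{antecedent}
Let $\V$ be homogeneous of break $b$. Then $\D(\V)$ extends to a module $\N$ on the annulus $\omega^p<\rho^b<1$ such that $T(\N,\rho)=\rho^b$ and $T(\End\,\N,\rho)>\rho^b$ there. In particular each $\nabla_i$ has a single leading coefficient on $\N_{\rho_0}$.
\end{lemma}
\begin{proof}
Write $\varphi^j(T)=T^Q$. We use Frobenius antecedents (\cite{CD}, \cite[\S\S2.3, 2.5]{Ked}). If $T(\M,\rho)^Q>\omega^p$ on an interval $I$, there is a unique $\N$ on $I^Q$ with radii $>\omega^p$ such that $(\varphi^j)^*\N\cong\M$. It satisfies $T(\N,\rho^Q)=T(\M,\rho)^Q$.

Take $j$ so large that $\D(\V)$ is defined on $I=\{\omega^p<\rho^{bQ}<1\}$, and that (A1) holds there for $\V$ and $\End(\V)$. Let $\N$ be the antecedent of $\D(\V)$. By uniqueness, $\End\,\N$ is the antecedent of $\D(\End\,\V)$. Since $(\varphi^j)^*\D(\V)\cong\D(\V)$, uniqueness also gives $\N\cong\D(\V)$ near $1$. Finally, the differences between the leading coefficients of $\N$ are the leading coefficients of $\End\,\N$, which vanish.
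\end{proof}

\section{Explicit computation of a family of exponential integrals}\label{S3}

\subsection{The data}\label{data}
Let $y=(y_1,\dots,y_l)$ and $z=(z_1,\dots,z_l)$. Fix rational numbers $b>0$ and $c,c'\geq0$, and a power $q>1$ of $p$. The \emph{weight} of a monomial $a\,y^\alpha z^\beta$, with $a\in\Lambda$, is $c|\alpha|+c'|\beta|-v_T(a)$. We consider
\begin{equation}\label{Phi}
\Phi:=\pi\sum_{i=1}^l\bigl(z_if_i(y)+T^ez_i^qy_i\bigr)+H(y),
\end{equation}
under the following assumptions:
\begin{itemize}
\item $f_i\in\Lambda[y_1,\dots,y_i]$ is the sum of a monomial $T^{e_i}y_i^{d_i}$, $d_i\geq1$, and of terms of lower degree in $y_i$;
\item the monomials of $z_if_i$ have weight $\leq b$, and $T^{e_i}z_iy_i^{d_i}$ and $T^ez_i^qy_i$ have weight exactly $b$;
\item $H$ is a sum of terms $\ell_m(\mu)$, where $\mu\in\Lambda[y]$ is a non constant monomial of weight $\leq b/p^m$.
\end{itemize}
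In characteristic $p$ the term $z_if_i$ is Artin--Schreier equivalent to $z_i^qf_i^q$. Integrating over $z$ should therefore impose the equations
\begin{equation}\label{Z}
F_i(y):=T^ey_i+f_i(y)^q=0\qquad(1\leq i\leq l).
\end{equation}
Let $\ZZ:=\Lambda[y]/(F_1,\dots,F_l)$. This algebra is free of rank $q^ld_1\cdots d_l$. The Jacobian matrix $\partial F/\partial y$ is congruent to $T^e\cdot\mathrm{Id}$ modulo $p$, so $\ZZ\otimes\OO_{\Ed_L}$ is finite \'etale over $\OO_{\Ed_L}$.

\begin{proposition}\label{integral}
Assume that $q$ is large enough in terms of $l$ and of the degrees of the $f_i$ and of $H$. There is a meromorphic module $\M(\Phi)$ with the following properties.
\begin{enumerate}
\item For some $\eta<1$, the algebra $\ZZ$ is \'etale over $]\eta,1[$, and $\M(\Phi)\cong(\ZZ,\,d+dH)$ over this annulus. The number $\eta$ depends only on $l$, the degrees, $b$, $c$, $c'$ and $q$.
\item $\M(\Phi)$ is a model of a representation.
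\item $T(\M(\Phi),\rho)\geq\rho^b$ for all $\rho\in\,]0,1[$, and the formal slopes are $\leq b$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{A division lemma}

\begin{lemma}\label{division}
Let $\TT$ be the completion of $\FF_\rho[x_1,\dots,x_n]$ for a Gauss norm. Let $P_j\in\FF_\rho[x_1,\dots,x_j]$ be the sum of a monomial $a_jx_j^{n_j}$, $a_j\in\FF_\rho^\times$, $n_j\geq1$, and of terms of lower degree in $x_j$. Assume that $\|P_j\|=\|a_jx_j^{n_j}\|$. Let $D_1,\dots,D_n$ be commuting $\FF_\rho$-linear operators on $\TT$ such that $\|D_j-P_j\|\leq\kappa\|P_j\|$, with $\kappa<1$.

Then the span $\mathcal V$ of the monomials $x^\beta$, $\beta_j<n_j$, is a complement of $\sum_jD_j\TT$. The projection $\red:\TT\to\mathcal V$ has norm $1$, and it identifies $\gr\,\mathcal V$ with $\gr\,\TT/(P_1,\dots,P_n)$.
\end{lemma}
\begin{proof}
The products $x^\beta P^\alpha$, with $\beta_j<n_j$, form an orthogonal basis of $\TT$. Norm the Koszul complex of the $P_j$ so that each component of its differential $d_0$ has norm $1$. This basis provides a homotopy $h$ of norm $\leq1$, vanishing on $\mathcal V$, such that $d_0h+hd_0=1-\mathrm{pr}$. Here $\mathrm{pr}$ is the projection onto $\mathcal V$ in top degree.

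Let $d$ be the Koszul differential of the $D_j$. Then $U:=dh+hd+\mathrm{pr}$ satisfies $\|U-1\|\leq\kappa$, so it is an isometric automorphism. In top degree $\psi=dhU^{-1}\psi+\mathrm{pr}\,U^{-1}\psi$, whence $\TT=\mathcal V+\sum D_j\TT$. If $d\xi\in\mathcal V$, then $U\xi=dh\xi$. Below the top degree $U$ commutes with $d$, so $\xi=dU^{-1}h\xi$ and $d\xi=0$. The sum is therefore direct, and $\red=\mathrm{pr}\,U^{-1}$.

Finally $\red(P_j\psi)=\red((P_j-D_j)\psi)$ has norm $\leq\kappa\|P_j\psi\|$. This gives the last assertion.
\end{proof}

The formula for $\red$ involves no division except by the $a_j$. So the lemma holds over $\An_L(I)$, for a compact interval $I$, provided that the $a_j$ are units there and that the hypotheses hold at every $\rho\in I$ with the same $\kappa$.

\subsection{Construction of $\M(\Phi)$}
At the point $\rho$ we give $y_i$ the norm $R_i\rho^{-c}$ and $z_i$ the norm $R\rho^{-c'}$, with constants $R_i,R>1$ to be chosen. We apply Lemma \ref{division} to the operators
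\[
D_{z_i}:=\partial_{z_i}+\partial_{z_i}\Phi,\qquad D_{y_i}:=\partial_{y_i}+\partial_{y_i}\Phi,
\]
and to the polynomials $\pi f_i$ and $\pi T^ez_i^q$ respectively.

Choose successively $R_1,\dots,R_l\geq2/\omega$, increasing so fast that $\|\pi f_i\|=\omega R_i^{d_i}\rho^{c'-b}$ for all $\rho$. By the assumptions on the weights there is $C_1\geq1$, depending only on the $R_i$ and the degrees, such that for all $\rho\in\,]0,1[$
\begin{align*}
\|D_{z_i}-\pi f_i\|&\leq\max\bigl(1,\ \omega|q|R^{q-1}R_i\bigr)\,\rho^{c'-b},\\
\|D_{y_i}-\pi T^ez_i^q\|&\leq C_1R\,\rho^{c-b}.
\end{align*}
Moreover $\|\pi T^ez_i^q\|=\omega R^q\rho^{c-b}$. Define $R$ by $R^q=4C_1/\omega$, and take $q$ so large that $R\leq2$ and $|q|R^q\leq1/2$. The lemma then applies at every $\rho$, with $\kappa=1/2$.

We obtain a free $\An_L(]0,1[)$-module of rank $q^ld_1\cdots d_l$, with basis the monomials $y^\alpha z^\beta$, $\alpha_i<d_i$, $\beta_i<q$. The operators $\theta_i+\theta_i(\Phi)$ commute with each other and with the $D$'s. They induce on this module an integrable connection, the Gauss--Manin connection. Since $\red$ has norm $1$, we have
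\begin{equation}\label{bound}
\|\nabla_i\|\leq C_2\,\rho^{-b}\qquad\text{for all }\rho\in\,]0,1[,
\end{equation}
with $C_2$ independent of $\rho$. The entries of the connection matrices thus grow at most like a power of $\rho^{-1}$, so they are meromorphic at $0$. This defines $\M(\Phi)$.

\subsection{End of the proof of Proposition \ref{integral}}
Choose $R_0\in\,]1,R]$ such that $\Theta(X):=\exp(\pi(X-X^q))$ is invertible on $|X|\leq R_0^2$. Then choose $s<s'<1$ with $sR_0^q>1$, and let $\delta>1$ be close to $1$.

The coefficients of the $f_i$ and $F_i$ have poles of bounded order, and the leading ones are powers of $T$. Hence there is $\eta<1$, depending only on $\delta$ and on the numerical data, with the following property. Over $]\eta,1[$ the algebra $\ZZ$ is \'etale, and at its tautological point $y^\circ$ all the following have absolute value $\leq\delta$:
\begin{itemize}
\item the coordinates $y^\circ_i$;
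\item the Taylor coefficients of the $f_i$, of the $F_i$ and of the monomials $\mu$ occurring in $H$;
\item the entries of $(\partial F/\partial y)^{-1}$.
\end{itemize}
We take $\delta$ such that $\delta s\leq s'$ and $\delta^2s'<1$. The contraction principle gives a power series $Y(v)$ over $\ZZ$, in $v=(v_1,\dots,v_l)$, converging for $|v_i|\leq s$, such that
\[
F(Y(v))=v,\qquad Y(0)=y^\circ,\qquad |Y(v)-y^\circ|\leq s'.
\]
We also require $\delta\leq R_0$, and $\delta s'<\delta^{1-p^m}$ for every $m$ occurring in $H$. By section \ref{piexp}, the function
\[
\Xi:=\exp\bigl(H(Y)-H(y^\circ)\bigr)\prod_i\Theta\bigl(z_if_i(Y)\bigr)
\]
is then analytic and invertible for $|v_i|\leq s$, $|z_i|\leq R_0$. Taking differentials with respect to all the variables, including $T$ and the $u_i$, we find
\begin{equation}\label{gauge}
d\,\Phi(Y,z)=d\log\Xi+dH(y^\circ)+\pi\,d\Bigl(\sum_iz_i^qv_i\Bigr).
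\end{equation}

For a function $\psi=\sum\psi_{\alpha,\beta}\,v^\alpha z^\beta$ on this polydisc, put
\[
\langle\psi\rangle:=\sum_\alpha\frac{\alpha!}{(-\pi)^{|\alpha|}}\;\psi_{\alpha,\;q\alpha+(q-1,\dots,q-1)} .
\]
The series converges, because $|\alpha!/\pi^{|\alpha|}|$ has polynomial growth and $sR_0^q>1$. A direct check on monomials shows that $\langle\,\cdot\,\rangle$ vanishes on the images of $\partial_{v_i}+\pi z_i^q$ and of $\partial_{z_i}+\pi qz_i^{q-1}v_i$. It also commutes with the $\theta_i$.

By \eqref{gauge}, the substitution $y=Y(v)$ followed by multiplication by $\Xi$ is a morphism of twisted de Rham complexes in all the variables. It is therefore compatible with the Gauss--Manin connections. Hence
\[
\psi\longmapsto\bigl\langle\,\psi(Y,z)\;\Xi\;\det(\partial Y/\partial v)\,\bigr\rangle
\]
induces a horizontal map $\M(\Phi)\to(\ZZ,d+dH)$ over $]\eta,1[$.

Both sides have the same rank, so it is enough to prove surjectivity on each geometric fibre. There the map $F$ is finite, and $\{|F_i(y)|\leq s\}$ is a Weierstrass domain. The series $Y$ attached to the points of $\ZZ$ are sections of $F$, along which $F$ is \'etale, and their number is the degree of $F$. The domain is thus the disjoint union of their images. Polynomials are dense in the functions on its product with $\{|z_i|\leq R_0\}$. Moreover $\Xi\det(\partial Y/\partial v)$ is a unit and $\langle\prod z_i^{q-1}\rangle=1$. The image is therefore dense, and (1) follows.

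By section \ref{piexp}, $(\ZZ,d+dH)\otimes\Rob_L$ is attached to a sum of representations induced from Artin--Schreier--Witt characters. This gives (2), and shows that $\M(\Phi)$ is solvable. Assertion (3) now follows from \eqref{bound} and Lemmas \ref{concave} and \ref{formal}. \qed

\section{Exact models with prescribed leading coefficients}\label{S4}

\begin{proposition}\label{seed}
Let $\V$ be homogeneous of break $b\in\mathbb{Z}[1/p]$. There is a non zero representation $\Se$ which has an exact model, and on which $\G^b$ acts by the same character as on $\V$.
\end{proposition}

We keep $\rho_0$ and $\sigma$ as in section \ref{leading}.

\begin{lemma}\label{oneseed}
Let $0\leq i\leq r$ and $\gamma\in k^{\mathrm{alg}}$. There is $\Phi$ as in section \ref{data}, with the given $b$, such that on $\M(\Phi)_{\rho_0}$ the only leading coefficient of $\nabla_i$ is $\gamma$, and the only leading coefficient of $\nabla_{i'}$ is $0$ for $i'\neq i$.
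\end{lemma}
\begin{proof}
We take $l=2$ and $c=c'=b$. We choose $H$ and $\xi_1,\xi_2\in k^{\mathrm{alg}}$ as follows.
\begin{itemize}
\item If $i\geq1$, let $n$ be a power of $p$ such that $n,bn\in p\mathbb{Z}$. Take
\[
H=\pi y_1(T^{bn}y_2^n-u_i),\qquad -\bar u_i\xi_1=\gamma,\qquad \xi_2^n=\bar u_i .
\]
\item If $i=0$ and $b\notin\mathbb{Z}$, let $n$ be the denominator of $b$, so that $p\mid n$ and $p\nmid bn$. Take
\[
H=\pi y_1(T^{bn}y_2^n-1),\qquad bn\,\xi_1=\gamma,\qquad \xi_2=1 .
\]
\item If $i=0$ and $b=np^m\in\mathbb{Z}$ with $p\nmid n$, take
\[
H=\ell_m(T^{pb-n}y_1^p),\qquad -n\,\xi_1^{p^{m+1}}=\gamma,\qquad \xi_2=1 .
\]
\end{itemize}
Give all the variables $y_j,z_j$ the norm $\rho_0^{-b}$. In the third case, the term with coefficient $\pi_{m-j}$ contributes to $\theta_0H$ with norm $\sigma^{p^{j-m}}$, which is $<\sigma$ unless $j=m$. In each case $\|\partial_{y_j}H\|\leq\omega$ and $\|\theta_{i'}H\|\leq\sigma$ for all $j,i'$. Consider the classes of these polynomials in degree $\omega$, resp. $\sigma$, and evaluate them at the point $y_j=\xi_jT^{-b}$. By our choices they all vanish there, except that of $\theta_iH$, whose value is $\gamma\,\pi T^{-b}$.

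Let $q'>1$ be a power of $p$ such that $bq'\in\mathbb{Z}$ and $\xi_j^{q'}\in k$. Let $a_j\in\OO_L$ lift $\xi_j^{q'}$. Put $f_j:=T^{bq'}y_j^{q'}-a_j$ and $e:=bq$, with $q$ large. These data satisfy the assumptions of section \ref{data}.

We now apply Lemma \ref{division} with the norm just chosen, to $D_{z_j}$, $D_{y_j}$ and the polynomials
\[
\pi f_j,\qquad \pi T^ez_j^q+\partial_{y_j}H .
\]
These have norm $\omega$, and we may take $\kappa=\max(\sigma^{-1},|p|)$. The resulting quotient is $\M(\Phi)_{\rho_0}$, since the restriction map to the smaller polydisc is horizontal and respects the monomial bases.

We thus get a norm on $\M(\Phi)_{\rho_0}$ for which every $\nabla_{i'}$ has norm $\leq\sigma$. The graded module is the quotient of the polynomial ring by the four polynomials above, and $\nabla_{i'}$ acts on it as multiplication by $\theta_{i'}\Phi$. This algebra has a single geometric point, namely $y_j=\xi_jT^{-b}$, $z=0$. At that point $\theta_{i'}\Phi=\theta_{i'}H$, and the lemma follows.
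\end{proof}

\begin{proof}[Proof of Proposition \ref{seed}]
Let $\N$ be as in Lemma \ref{antecedent}, with leading coefficients $\gamma_0,\dots,\gamma_r$. Let $\M$ be the tensor product of the modules given by Lemma \ref{oneseed} for the pairs $(i,\gamma_i)$. It is a model of a representation $\Se$, and $T(\M,\rho)\geq\rho^b$ for all $\rho$.

All the leading coefficients of $\N\otimes\M^\vee$ vanish, so $T(\N\otimes\M^\vee,\rho_0)>\rho_0^b$. By Lemma \ref{concave} and (A1), the breaks of $\V\otimes\Se^\vee$ are $<b$. Hence $\G^b$ acts on $\Se$ and on $\V$ by the same character. The model $\M$ is exact by Corollary \ref{exactcrit}.
\end{proof}

\section{Absorption of the lower ramification}\label{S5}

\begin{proposition}\label{absorb}
Let $b>0$, and let $\U_1,\dots,\U_n$ be representations. Assume one of the following:
\begin{itemize}
\item[(a)] all the breaks of the $\U_j$ are $<b-3$;
\item[(b)] the $\U_j$ are tame and $b>1$.
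\end{itemize}
Then, for every $\alpha<1$ close enough to $1$, there are (after enlarging $K$) a meromorphic module $\A\neq0$ and a non empty open interval $I\subset\,]\alpha,1[$ such that:
\begin{enumerate}
\item $\A$ is a model of a tame representation, which is trivial in case {\rm(b)};
\item $T(\A,\rho)>\rho^b$ for all $\rho\in\,]0,1[$, and the formal slopes of $\A$ are $<b$;
\item $\D(\U_j)\otimes\A\cong\A^{\oplus\dim\U_j}$ over $I$, for all $j$.
\end{enumerate}
\end{proposition}

In both cases we choose $\varepsilon\in K$ with $|\varepsilon|<1$ close to $1$. We then apply Proposition \ref{integral} on the disc $|T|<|\varepsilon|$, with coordinate $T':=T/\varepsilon$.

\subsection{Tubes in characteristic zero}
Assume (a). Let $\E'/\E$ be the Galois extension cut out by the $\U_j$. Its highest break is $b_0<b-3$. Put $a:=\lfloor b_0\rfloor+2$ and $B:=a+1$, so that $b_0+1<a<B<b$.

The Galois group of $\E'/\E$ is solvable, and in an extension of prime degree the ring of integers is generated by one element. Hence $\OO_{\E'}=\OO_\E[y_1,\dots,y_l]/(\bar f_1,\dots,\bar f_l)$, where $\bar f_i\in\OO_\E[y_1,\dots,y_i]$ is monic in $y_i$. Let $f_i\in\OO_L[\![T]\!][y_1,\dots,y_i]$ be monic liftings, and put $\BB:=\Lambda[y]/(f_1,\dots,f_l)$.

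The algebra $\BB\otimes\OO_{\Ed_L}$ is the unramified extension with residue field $\E'$. So, over an annulus close to $1$, $\BB$ is \'etale and
\begin{equation}\label{triv}
\D(\U_j)\otimes\BB\cong\BB^{\oplus\dim\U_j}
\end{equation}
as $\BB$-modules with connection. The next lemma is an elementary substitute for the lifting of connected components in \cite[\S1]{X1}.

\begin{lemma}\label{tube}
There is $\alpha_0<1$ with the following property, which persists when $K$ is enlarged. Let $X$ be a reduced affinoid over the annulus $\alpha_0<|T|<1$. Assume that $X$ carries functions $y_i$ with $|y_i|\leq1$ and $|f_i(y)|\leq|T|^a$ at every point. Then there is a morphism of $\Lambda$-algebras $\BB\to\OO(X)$.
\end{lemma}
\begin{proof}
By (A3), the \'etale algebra of connected components of $\E\langle y,v\rangle/(\bar f-t^av)$ is $\E'$. So this affinoid algebra contains a zero $y^\natural$ of $\bar f$, at which the Jacobian matrix $\partial\bar f$ is invertible. Choose $n_0\geq0$ such that $y^\natural$ and $\partial\bar f(y^\natural)^{-1}$ lift to $t^{-n_0}\OO_\E\langle y,v\rangle$.

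Let $n_1$ be a large integer. By truncation we find a vector $P$ and a matrix $J$ over $t^{-n_0}\OO_\E[y,v]$ such that the entries of $\bar f(P)$ and of $J\,\partial\bar f(P)-1$ lie in
\[
t^{n_1}\OO_\E[y,v]+(\bar f-t^av)\,\E[y,v].
\]
Lift $P$, $J$ and these finitely many identities to $\Lambda[y,v]$, keeping the orders of the poles. The errors are polynomials whose coefficients are divisible by a uniformizer of $K$. These coefficients have norm $\leq\rho^{n_1}$ for $\rho$ close to $1$.

On $X$ substitute $v=f(y)/T^a$. At every point we obtain
\[
|P|,\ |J|\leq|T|^{-n_0},\qquad |f(P)|,\ |J\,\partial f(P)-1|\leq|T|^{n_1}.
\]
If $n_1$ is large in terms of $n_0$ and of the degrees of the $f_i$, Newton's iteration starting at $P$ converges uniformly on $X$ to a zero of $f$.
\end{proof}

\subsection{Proof of Proposition \ref{absorb} in case (a)}
Put $\lambda:=(T')^{-B}$, and view the $f_i$ as polynomials over $\OO_L[\![T']\!]$. We apply Proposition \ref{integral}, in the variable $T'$, to
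\[
\Phi=\pi\lambda\sum_i\bigl(z_if_i(y)+z_i^qy_i\bigr),
\]
with $c=c'=0$, with $B$ in place of $b$, and with a large $q>B$. Neither $q$ nor $\eta$ depends on $\varepsilon$. We obtain a meromorphic module $\M(\Phi)$ on $|T|<|\varepsilon|$, with formal slopes $\leq B$ and radii $\geq(\rho/|\varepsilon|)^B>\rho^b$. Over $\eta<|T'|<1$ it is the \'etale algebra $\ZZ$ defined by
\begin{equation}\label{Zabs}
f_i(y)^q=-\lambda^{1-q}\,y_i\qquad(1\leq i\leq l).
\end{equation}

We first extend this module to $|T|<1$. By (A4), the reduction of $\ZZ$, which is an \'etale $k(\!(t')\!)$-algebra, extends to a covering of $\mathrm{Spec}\,k[t',t'^{-1}]$ tamely ramified at infinity. The weak completion of $\OO_L[T',T'^{-1}]$ is henselian along $p$, so this covering lifts to a finite \'etale covering of an open annulus containing $|T'|=1$.

By uniqueness of unramified extensions, the algebra of this covering is $\ZZ$ just inside the circle $|T'|=1$. Just outside the circle it is a sum of modules $d+\nu\,dT/T$ with $\nu\in\mathbb{Z}_{(p)}$, and these extend to all of $|T'|>1$. Gluing the three pieces gives a meromorphic module $\A$ on $|T|<1$. Its radii equal $1$ for $\rho\geq|\varepsilon|$. So it satisfies (1) and (2).

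We now prove (3). On $\ZZ$ we have $|\lambda|>1$, and \eqref{Zabs} gives $|y_i|\leq1$ by induction on $i$. Hence $|f_i(y)|\leq|T/\varepsilon|^{B'}$, where $B':=B(1-1/q)>a$. Put $\tau:=B'/(B'-a)>1$. Then
\[
|f_i(y)|\leq|T|^a\qquad\text{as soon as }|T|\leq|\varepsilon|^\tau .
\]
Let $I:=\,]|\varepsilon|^{2\tau},|\varepsilon|^\tau[$. If $|\varepsilon|$ is close enough to $1$, the closure of $I$ lies in $]\max(\alpha,\alpha_0),1[$ and in $]\eta|\varepsilon|,|\varepsilon|[$. By Lemma \ref{tube}, $\ZZ$ is then a $\BB$-algebra over $I$. The structural map is horizontal, since both algebras are \'etale. Tensoring \eqref{triv} with $\ZZ$ over $\BB$ gives (3). \qed

\subsection{Proof of Proposition \ref{absorb} in case (b)}
Let $d$ be prime to $p$ and such that the $\U_j$ become trivial over $\E(t^{1/d})$. We take $l=1$ and
\[
\Phi=\pi\bigl(z(y^d-1/T')+z^qy\bigr),\qquad c=\frac1d,\qquad c'=\frac{1-1/d}{q-1},
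\]
with $1+c'$ in place of $b$. For large $q$ we have $1+c'<b$.

Here $\ZZ$ is defined by $y+(y^d-1/T')^q=0$. Modulo $p$ this equation is \'etale over the affine line with coordinate $1/T'$. So $\ZZ$ is \'etale for all $|T'|>\eta$, and it splits for $|T'|>1$ by Hensel's lemma. Gluing $\M(\Phi)$ with $\ZZ$ gives a module $\A$ satisfying (1) and (2).

Over $k(\!(t')\!)$ every root $y$ has valuation $-1/d$. Hence every factor of the reduction of $\ZZ$ contains a $d$-th root of $t'$. It follows that $\ZZ$ contains a $d$-th root of $T'$ over some annulus $\eta'<|T'|<1$. The modules $\D(\U_j)$ are sums of modules $d+\nu\,dT'/T'$ with $\nu\in\frac1d\mathbb{Z}$, so (3) holds over this annulus. For $|\varepsilon|$ and $\eta'$ close to $1$, it lies in $]\alpha,1[$. \qed

\section{Comparison between arithmetic, differential and formal conductors}\label{S6}

\begin{theorem}\label{main}
Let $\V$ be a representation of $\G_\E$ with finite local monodromy, with breaks $b_1,\dots,b_n$. After a finite extension of $K$, there is a tamely ramified representation $\W$, of rank $w\geq1$, such that $\V\otimes\W$ has an exact model $\M$. That is, the radii of $\M$ at every $\rho\in\,]0,1[$ are $\rho^{b_1},\dots,\rho^{b_n}$, and its formal slopes are $b_1,\dots,b_n$, each repeated $w$ times. In particular
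\[
\sw(\V)=\sw^\nabla(\V)=\tfrac1w\,\Irr(\M).
\]
If no break of $\V$ lies in $]0,1]$, then $\W$ can be taken to be a trivial representation.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
We may replace $\E$ by a tame extension $\E(t^{1/d})$. Indeed, if $\M$ is an exact model of $[d]^*\V\otimes\W$, then $[d]_*\M$ is an exact model of $\V\otimes[d]_*\W$. We may also treat direct summands separately, and take the tensor product of the corresponding $\W$'s.

We can therefore assume that the image of $\G_\E$ is a $p$-group, and that $\V$ is absolutely irreducible and non trivial. By (A2) and Schur's lemma, $\V$ is then homogeneous of some break $b>0$. After another tame extension we have $b\in\mathbb{Z}[1/p]$.

Let $\Se$, of rank $s$, be given by Proposition \ref{seed}, and let $\M_\Se$ be an exact model of $\Se$. The representations
\[
\U_1:=\Se^\vee\otimes\Se,\qquad \U_2:=\V\otimes\Se^\vee
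\]
have breaks $<b$. After a last tame extension, which multiplies all the breaks by its degree, they have breaks $<b-3$.

Choose $\alpha$ close to $1$, so that over $]\alpha,1[$ all the radii of $\D(\V)$ equal $\rho^b$ and $\D(\V)\otimes\D(\U_1)\cong\M_\Se\otimes\D(\U_2)$. Let $\A$ and $I$ be given by case (a) of Proposition \ref{absorb}. Over $I$ we have
\[
\D(\V)\otimes\A^{\oplus s^2}\;\cong\;\D(\V)\otimes\D(\U_1)\otimes\A\;\cong\;\M_\Se\otimes\D(\U_2)\otimes\A\;\cong\;\M_\Se\otimes\A^{\oplus ns}.
\]
We glue the first module, taken on $\inf I<|T|<1$, to the last one, taken on $|T|<\sup I$. The result is a meromorphic module $\M$. It is a model of $\V\otimes\W$, where $\W$ is the tame representation of which $\A^{\oplus s^2}$ is a model.

Since $T(\A,\rho)>\rho^b$, property (R2) shows that all the radii of both pieces equal $\rho^b$. The exponential parts of $\M_\Se$ have poles of order $b$, and those of $\A$ have poles of smaller order. So all the formal slopes of $\M$ equal $b$, and $\M$ is exact.

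For the last assertion we return to the original field $\E$. By the break decomposition we may assume that all the breaks of $\V$ equal some $b>1$. Let $\M$ be an exact model of $\V\otimes\W$, and apply case (b) of Proposition \ref{absorb} to $\U_1=\W$. Over $I$ we get $\D(\V)\otimes\A^{\oplus w}\cong\M\otimes\A$. Since $\A$ is a model of a trivial representation, the same gluing gives an exact model of a multiple of $\V$. \qed

The theorem describes the Abbes--Saito filtration by means of formal slopes alone.

\begin{corollary}
Let $b\geq0$. The group $\G^{b+}$ acts trivially on $\V$ if and only if, for some tame $\W\neq0$ and after a finite extension of $K$, the representation $\V\otimes\W$ has a model with formal slopes $\leq b$.
\end{corollary}
\begin{proof}
One implication is Theorem \ref{main}. The other follows from Lemma \ref{formal} and (A1).
\end{proof}

\subsection{The tame factor is necessary}

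\begin{remark}
If $\V$ has rank $<p$, one can take $w=1$. Indeed the wild inertia then acts through characters. Since the tame quotient is procyclic, $\V$ is a sum of representations induced from characters of tame extensions. Characters have exact models, by \cite[\S7]{CP} and Corollary \ref{exactcrit}.
\end{remark}

\begin{theorem}\label{necessary}
Assume that $k$ is not perfect. Let $b=p^m$, $m\geq1$. There is a representation $\V$ of rank $p$, with all its breaks equal to $b$, which has the following property over every finite extension of $K$. If $\W$ is tame and $\V\otimes\W$ has a model with formal slopes $\leq b$, then $p^m$ divides the rank of $\W$.

In particular, $\V$ has no model whose formal slopes are its breaks, and no model $\M$ with $T(\M,\rho)=\rho^b$ for all $\rho\in\,]0,1[$.
\end{theorem}

We write $u:=u_1$.

\begin{lemma}\label{derivative}
Let $n\geq1$, and let $x\in\OO_L$ reduce to $\bar u^n$. Then $|\theta_1(x)|\geq|n|$.
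\end{lemma}
\begin{proof}
Choose $j$ such that $\varphi^j(u)=u^Q$ with $Q>n$. The monomials $u^\beta=u_1^{\beta_1}\cdots u_r^{\beta_r}$, $0\leq\beta_i<Q$, form an orthonormal basis of $L$ over $\varphi^j(L)$. Write $x=\sum x_\beta u^\beta$. Then $x_{(n,0,\dots,0)}$ is a unit. Since $\theta_1\varphi^j=Q\varphi^j\theta_1$, we have $\theta_1(x)\equiv\sum\beta_1x_\beta u^\beta$ modulo $Q$. The right hand side has absolute value $\geq|n|>|Q|$.
\end{proof}

\begin{lemma}\label{degree}
Let $h\in L^{\mathrm{alg}}$ satisfy $|h-u|<1$ and $|\theta_1(h)|\leq|p^m|$, with $m\geq1$. Then $p^{m+1}$ divides $n:=[L(h):L]$.
\end{lemma}
\begin{proof}
The norm $x$ of $h$ reduces to $\bar u^n$, and
\[
\theta_1(x)/x=p^m\,\mathrm{Tr}_{L(h)/L}(h'),\qquad h':=\theta_1(h)/(p^mh),\qquad|h'|\leq1 .
\]
Lemma \ref{derivative} gives $|n|\leq|p^m|$, so $p$ divides $n$. The $n$ conjugates of $h'$ have the same reduction, because $k$ is separably closed. Hence $|\mathrm{Tr}(h')|<1$. A second application of Lemma \ref{derivative} gives $|n|<|p^m|$.
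\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Over $\omega^p<\rho<1$ the equation $y^p-y=T^{-1}$ defines an \'etale algebra. Let $\N$ be this algebra, with the connection
\[
d+d(\pi u\,y\,T^{1-b}).
\]
Then $\N\otimes\Rob_L=\D(\V)$, where $\V$ is induced from the Artin--Schreier character of $\E(y)$ attached to $\bar u\,y\,t^{1-b}$. This is our representation of rank $p$.

Let $L'=L(v)$ with $v^b=u$, and let $\chi$ be the rank one module $\theta_0+\theta_0(\ell_m(v/T))$ over $L'$. Over $L'$ we consider only the derivation $\theta_0$, and we write $T_0$ for the corresponding radius. By section \ref{piexp}, $T_0(\chi,\rho)=\rho^b$ for all $\rho$. The term of highest order in the matrix of $\chi$ is $-\pi uT^{-b}$.

We compute at $\rho=\omega$, where $\sigma=\omega^{1-b}$ and $|y|=\omega^{-1/p}$. We have $\theta_0(y)=T^{-1}(1-py^{p-1})^{-1}$. So $\theta_0$ has norm at most $\omega^{-1+1/p}<\sigma$ on the algebra, and
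\[
\theta_0(\pi uyT^{1-b})=\pi uT^{-b}\Bigl(\frac1{1-py^{p-1}}+(1-b)\,yT\Bigr).
\]
It follows that $\nabla_0-\pi uT^{-b}$ and $\nabla_1,\dots,\nabla_r$ have norm $<\sigma$ on $\N_\omega$. The terms of lower order in the matrix of $\chi$ also have norm $<\sigma$. By (R3) and Lemma \ref{concave}, for $\rho\in[\omega,1[$ we get
\begin{equation}\label{twist}
T(\N,\rho)\geq\rho^b,\qquad T_0(\N\otimes\chi,\rho)>\rho^b .
\end{equation}
By (R2), all the radii of $\N$ for $\theta_0$ equal $\rho^b$ on this interval. Hence all the breaks of $\V$ equal $b$.

Now let $\M$ be a model of $\V\otimes\W$ with formal slopes $\leq b$. Write its exponential parts as
\[
g_j=-\frac{\pi}{b}\,h_jT^{-b}+(\text{terms with poles of smaller order}),\qquad h_j\in L^{\mathrm{alg}} .
\]
By Lemma \ref{formal} we have $T(\M,\rho)\geq\rho^b$ for all $\rho$, and therefore $|\theta_1(g_j)|_\rho\leq\omega\rho^{-b}$ for small $\rho$. This means that $|\theta_1(h_j)|\leq|p^m|$.

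Moreover $T_0(\M\otimes\chi,\rho)\geq\rho^b$ for all $\rho$. The inequality is strict near $1$ by \eqref{twist}, so it is strict everywhere by Lemma \ref{concave}. Applying Lemma \ref{formal} to $\M\otimes\chi$, we find $|h_j-u|<1$ for every $j$.

The family $(h_j)$ is Galois stable, and by Lemma \ref{degree} the cardinality of each orbit is divisible by $p^{m+1}$. Hence $p^{m+1}$ divides $\mathrm{rank}\,\M=p\cdot\mathrm{rank}\,\W$. The last assertion of the theorem is the case where $\W$ is trivial of rank one, together with Lemma \ref{formal}.
\end{proof}

\end{document}
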